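# Reshuffling with Momentum: a Sharp Step-size Threshold in Convex Stochastic Optimisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic gradient descent with momentum is commonly run with random reshuffling, in which every sample is used exactly once per epoch. Without momentum, reshuffling tolerates the same step-sizes as sampling with replacement on smooth convex problems. We show that this fails in the presence of momentum and determine the correct range. Let $\beta$ be the momentum parameter, $L$ the smoothness constant and $n$ the number of samples. Sampling with replacement admits step-sizes of order $(1-\beta)/L$. For reshuffling and $n\ge 64(1-\beta)^{-3/2}$, we prove error bounds for all step-sizes up to $(1-\beta)^{3/2}/(64L)$. Conversely, for $\beta$ close to one and $n\le\exp((1-\beta)^{-1/4})$, a constant multiple of this step-size can make the error grow exponentially with the number of epochs. This happens on convex problems whose components share a minimiser and on which sampling with replacement converges.

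**Keywords:** stochastic optimisation, heavy ball method, random reshuffling, stochastic stability, lower bounds

## 1 Introduction

Large statistical models are trained by algorithms that look at a small part of the data in each step. Standard implementations shuffle the data and pass through it in order, and they carry a velocity from one step to the next. Each of these two devices has a detailed theory. Much less is known about their combination.

In this article, we ask how large the step-size of the combined method may be. We first describe the problem, the two devices and the earlier work, and then state our results.

### 1.1 Finite sums and subsampling

We consider the problem

$$\min_{x\in\mathbb R^d}F(x),\qquad F:=\frac1n\sum_{i=1}^nf_i,$$

under the following assumption.

**Assumption 1.** Each $f_i$ is convex and $L$-smooth, i.e. its gradient is $L$-Lipschitz, and $F$ attains its minimum $F_*$ at a point $x_*$.

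We write $\sigma^2:=\frac1n\sum_i\|\nabla f_i(x_*)\|^2$. If $\sigma=0$, the $f_i$ share a minimiser and we speak of *interpolation*.

Stochastic gradient descent uses one component $f_{i_t}$ in step $t$. The indices are either drawn independently, or by *random reshuffling*: each *epoch* of $n$ steps runs through a new uniform permutation of $\{1,\dots,n\}$. Recht and Ré (2012) raised the question whether reshuffling can be worse than independent sampling. De Sa (2020) gave examples in which it is slower, and Koren et al. (2022) showed that it has a worse rate on non-smooth problems.

Under Assumption 1, the picture is favourable. The analysis of Mishchenko et al. (2020) needs step-sizes of order $1/(nL)$, but Liu (2026) has proved that reshuffling matches or improves the with-replacement guarantee for all step-sizes up to $1/(6L)$.

### 1.2 Momentum

The stochastic version of the heavy ball method of Polyak (1964) reads

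$$v_{t+1}=\beta v_t-\eta\nabla f_{i_t}(x_t),\qquad x_{t+1}=x_t+v_{t+1},\qquad v_0=0, \tag{1}$$

with step-size $\eta>0$ and momentum parameter $\beta\in[0,1)$. We define the *memory length* $\tau$, the *effective step-size* $\alpha$ and an auxiliary sequence by

$$\tau:=\frac1{1-\beta},\qquad \alpha:=\eta\tau,\qquad z_t:=x_t+\tau\beta v_t .$$

Then $z_{t+1}=z_t-\alpha\nabla f_{i_t}(x_t)$. Using this identity, one shows that under independent sampling the method tolerates $\alpha$ of order $1/L$; see Ghadimi et al. (2015) for the deterministic argument and Sebbouh et al. (2021) for the stochastic one. This corresponds to $\eta L$ of order $\tau^{-1}$.

The iteration is overdamped only if $\eta L$ is of order $\tau^{-2}$ or smaller. In that range, Lei et al. (2026) show that it is insensitive to the replacement of a sample. Underdamped momentum methods can behave very differently. They can amplify small perturbations exponentially (Attia and Koren, 2021), and they can diverge under dependent sampling (Assran and Rabbat, 2020; Banman et al., 2022).

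### 1.3 The reshuffled heavy ball method

The following method is the subject of this work.

**Definition 1.** The *reshuffled heavy ball method* is (1), where the blocks $(i_{kn},\dots,i_{kn+n-1})$, $k\ge0$, are independent uniform permutations of $\{1,\dots,n\}$. The velocity is kept from one epoch to the next.

Qiu et al. (2024) analyse this method on smooth non-convex problems for $\eta\le(1-\beta)(1-\beta^n)/(4nL)$. Shaw and Whalley (2025) study its bias for small steps on strongly convex problems. Tran et al. (2021) mainly consider a variant whose momentum term is frozen during each epoch.

The large-step theory of reshuffling rests on the insensitivity of the iteration to an exchange of two samples, and this property is lost in the underdamped regime. To our knowledge, it has remained open whether the reshuffled heavy ball method tolerates the with-replacement step-sizes, or indeed any step-sizes beyond the overdamped range when $n$ is large.

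### 1.4 Contributions and main results

We answer both questions. The threshold lies strictly between the two scales of Subsection 1.2, at $\eta L\asymp\tau^{-3/2}$.

- Below this scale the method is stable, with a step-size that does not shrink as $n$ grows.

  **Theorem 6 (informal)** *Let $n\ge64\tau^{3/2}$ and $\eta L\le\tau^{-3/2}/64$. Then the expected error of the averaged iterate after $T$ steps is $O(1/T)$, up to a term proportional to $\sigma^2$. Under interpolation, the iterates converge almost surely to a minimiser.*

- Above this scale no such bound exists, even under interpolation.

  **Theorem 13 (informal)** *Let $\tau$ be large, $\tau^{3/2}\le n\le\exp(\tau^{1/4})$ and $\eta L\ge C\tau^{-3/2}$. For every $K$ there is a problem with $\sigma=0$ on which the error after $k\le K$ epochs is of order at least $4^k$, with probability at least $(1-e^{-c\sqrt\tau})^K$.*

Hence, for $C\tau^{-3/2}\le\eta L\le\tau^{-1}/2$, passing from independent sampling to reshuffling can turn convergence into exponential growth.

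**Remark 2 (The exponent).** The following heuristic is not used in the proofs. Let $L=1$ and let the iterate be at distance $D$ from a minimiser. A rarely active sample can displace it by $\alpha D$, and one epoch can contain $1/\alpha$ such events. Orthogonal displacements add up to $\sqrt\alpha D$. An underdamped iteration can steer them into a direction that is penalised only by samples already used in the current epoch. These samples return in the next epoch and act as a compressed spring, which throws the iterate $\tau\sqrt\eta$ times as far as it was compressed. The gain per epoch is therefore $\tau\sqrt{\eta\alpha}=\eta\tau^{3/2}$.

Section 2 treats step-sizes below the threshold and Section 3 those above it. We conclude in Section 4. Appendix A contains two auxiliary results.

## 2 Below the threshold

This section has three parts. Subsection 2.1 controls distance and energy within an epoch. Subsection 2.2 bounds the loss on the samples that have already been used, and Subsection 2.3 iterates over the epochs. Throughout, we suppose that Assumption 1 holds and that

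$$n\ge64\,\tau^{3/2},\qquad \eta L\le\tau^{-3/2}/64. \tag{2}$$

Dividing the $f_i$ by $L$ and multiplying $\eta$ by $L$, we may take $L=1$. Then $\alpha\le1/64$. We also take $x_*=0$ and write

$$\xi_i:=\nabla f_i(0),\qquad h_i(x):=f_i(x)-f_i(0)-\langle\xi_i,x\rangle,\qquad H:=\frac1n\sum_ih_i=F-F_* .$$

Each $h=h_i$ is convex, $1$-smooth and minimal at $0$, with $h(0)=0$. This gives the standard inequalities

$$\|\nabla h(x)\|^2\le2h(x),\qquad \langle\nabla h(x),x\rangle\ge h(x)+\tfrac12\|\nabla h(x)\|^2,\qquad h(x)\le2h(x')+\|x-x'\|^2. \tag{3}$$

### 2.1 Distance and energy within an epoch

We fix an epoch and number its steps by $t=0,\dots,n-1$. The points $x_0$ and $x_{-1}:=x_0-v_0$ are independent of its permutation. We set $g_t:=\nabla h_{i_t}(x_t)$ and

$$a_t:=\mathbb Eh_{i_t}(x_t),\qquad a_{-1}:=\mathbb EH(x_{-1}),\qquad A:=\sum_{t=0}^{n-1}a_t,\qquad e_t:=\mathbb E\|v_t\|^2+2\eta\beta a_{t-1}.$$

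For $t\ge1$, the point $x_{t-1}$ does not depend on $i_{t-1},i_t$, and these two indices are exchangeable. Hence $\mathbb Eh_{i_t}(x_{t-1})=a_{t-1}$, which also holds for $t=0$. Convexity yields

$$\mathbb E\langle g_t,v_t\rangle\ge a_t-a_{t-1}\qquad(0\le t<n). \tag{4}$$

The partial sums $P_t:=\sum_{l<t}\xi_{i_l}$ satisfy $P_0=P_n=0$ and

$$\mathbb E\|P_t\|^2=\frac{t(n-t)}{n-1}\,\sigma^2\le \frac{n\sigma^2}2 .$$

Our first lemma concerns the distance to the minimiser.

**Lemma 3.** *We have $\mathbb E\|z_n\|^2\le\mathbb E\|z_0\|^2-2\alpha A+\tau^2e_0+\alpha^3n^2\sigma^2$.*

*Proof.* Let $\tilde z_t:=z_t+\alpha P_t$. Then $\tilde z_{t+1}=\tilde z_t-\alpha g_t$, so that

$$\|\tilde z_{t+1}\|^2=\|\tilde z_t\|^2-2\alpha\langle g_t,x_t+\tau\beta v_t+\alpha P_t\rangle+\alpha^2\|g_t\|^2 .$$

We apply (3), (4), the bound $\alpha\le1/2$ and the inequality $2\alpha^2|\langle g_t,P_t\rangle|\le\frac\alpha2\|g_t\|^2+2\alpha^3\|P_t\|^2$. This gives

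$$\mathbb E\|\tilde z_{t+1}\|^2\le\mathbb E\|\tilde z_t\|^2-2\alpha a_t-2\alpha\tau\beta(a_t-a_{t-1})+\alpha^3n\sigma^2 .$$

We sum over $t$ and use $a_{n-1}\ge0$ and $2\alpha\tau\beta a_{-1}\le\tau^2e_0$. ∎

Next, we show that the energy $e_t$ is dissipated, up to a heating term.

**Lemma 4.** *Let $B:=4\eta^2(A+n\sigma^2)$ and $\bar e:=\frac1n\sum_{s=0}^{n-1}(e_s+B)$. Then*

$$e_n+\frac1{2\tau}\sum_{t=s}^{n-1}\mathbb E\|v_t\|^2\le e_s+B\qquad(0\le s<n), \tag{5}$$

$$e_n\le\bar e\le\frac{3\tau}ne_0+\frac{2\eta}nA+5\eta^2(A+n\sigma^2). \tag{6}$$

*Proof.* Given the past, $\xi_{i_t}$ has mean $M_t:=-P_t/(n-t)$, and $\mathbb E\|M_t\|^2\le\sigma^2/(n-t)$. We square the first equation in (1) and use (3), (4) and $1-\beta^2\ge1/\tau$. We bound the cross term by

$$2\eta|\langle M_t,v_t\rangle|\le\frac{\|v_t\|^2}{2\tau}+2\eta^2\tau\|M_t\|^2 .$$

The result is

$$e_{t+1}\le e_t-\frac1{2\tau}\mathbb E\|v_t\|^2+\eta^2\Big(4a_t+2\sigma^2+\frac{2\tau\sigma^2}{n-t}\Big).$$

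By (2), we have $\tau(1+\log n)\le\frac1{16}n^{2/3}\cdot3n^{1/3}\le n$. Summation gives (5), and averaging (5) over $s$ gives $e_n\le\bar e$.

Finally, (5) with $s=0$ implies $\sum_{s<n}e_s\le2\tau(e_0+B)+e_0+2\eta A$. Together with $\tau/n\le1/64$, this proves (6). ∎

### 2.2 Samples that have already been used

The quantity $a_t$ only measures the loss on samples that are still to come. To reach the others, we exchange two entries of the permutation. This coupling is familiar from Shamir (2016), Nagaraj et al. (2019) and Sherman et al. (2021).

In our setting the two coupled trajectories may separate. We bound their distance by the kinetic energy, using an inequality of Alvarez (2000) and Alvarez and Attouch (2001). Suppose that $w_l=d_l-d_{l-1}$ and $\langle w_{l+1}-\beta w_l,d_l\rangle\le0$. Expanding the squares shows that $\delta_l:=\|d_l\|^2-\|d_{l-1}\|^2$ satisfies

$$\delta_{l+1}\le\beta\delta_l+\beta\|w_l\|^2+\|w_{l+1}\|^2. \tag{7}$$

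**Lemma 5.** *For $0\le t<n$, we have $\mathbb EH(x_t)\le2a_t+16\tau^2\bar e$.*

*Proof.* We have $\mathbb EH(x_t)=\frac1n\sum_{s=0}^{n-1}\mathbb Eh_{i_s}(x_t)$, and the terms with $s\ge t$ equal $a_t$.

Let $s<t$, and let $(x',v')$ be the run in which $i_s$ and $i_t$ are exchanged. It has the same law as $(x,v)$, and $\mathbb Eh_{i_s}(x_t')=a_t$. Set $d_l:=x_l-x_l'$ and $w_l:=v_l-v_l'$, so that $d_s=w_s=0$.

The hypothesis of (7) holds for $l=s$, since $d_s=0$. It also holds for $s<l<t$, since both runs then use the same monotone map $\nabla f_{i_l}$. Summing (7) gives

$$\|d_t\|^2\le2\tau\sum_{l=s+1}^t\|w_l\|^2 .$$

As $\mathbb E\|w_l\|^2\le4\,\mathbb E\|v_l\|^2$, inequality (5) yields $\mathbb E\|d_t\|^2\le16\tau^2(e_s+B)$. By (3),

$$\mathbb Eh_{i_s}(x_t)\le2a_t+16\tau^2(e_s+B).$$

It remains to average over $s$. ∎

### 2.3 Longtime behaviour

We now combine the distance with a multiple of the energy. A functional of this form is used by Jin et al. (2022) for randomly switched underdamped flows.

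**Theorem 6.** *Let Assumption 1 and (2) hold, and set*

$$V_0:=\|x_0-x_*\|^2+4\alpha\tau\beta\,(F(x_0)-F_*),\qquad \Gamma:=1+\alpha\tau L+\alpha^2nL^2 .$$

*For every multiple $T$ of $n$, the reshuffled heavy ball method satisfies*

$$\frac1T\sum_{t=0}^{T-1}\mathbb E[F(x_t)-F_*]\le100\,\Gamma\Big(\frac{V_0}{\alpha T}+20\,\alpha(1+\alpha nL)\sigma^2\Big). \tag{8}$$

*If $\sigma=0$, then $x_t$ converges almost surely to a minimiser of $F$.*

*Proof.* We keep the normalisation $L=1$ and mark quantities of the next epoch by a plus sign. Let $Q:=2+32\eta\tau^2$. By Lemma 5 and (6),

$$e_0^+=\mathbb E\|v_n\|^2+2\eta\beta\,\mathbb EH(x_{n-1})\le2e_n+32\eta\tau^2\bar e\le Q\bar e. \tag{9}$$

Condition (2) implies

$$\frac{Q\tau}n\le\frac5{128},\qquad Q\alpha=2\alpha+32\eta^2\tau^3\le\frac5{128}.$$

The second of these bounds is the source of the exponent $3/2$.

Define $V:=\mathbb E\|z_0\|^2+2\tau^2e_0$, which equals $V_0$ in the first epoch. Lemma 3, (9) and (6) give

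$$V^+\le\mathbb E\|z_0\|^2+\Big(1+\frac{6Q\tau}n\Big)\tau^2e_0-\Big(2-\frac{4Q\tau}n-10Q\alpha\Big)\alpha A+\alpha^2n(\alpha n+10Q)\sigma^2 .$$

Since $10Q=20+320\alpha\tau\le20+5\alpha n$, we obtain

$$V^+\le V-\alpha A+20\alpha^2n(1+\alpha n)\sigma^2 .$$

From here on, $\sum$ denotes the sum over the first $T/n$ epochs. We have shown that

$$\sum A\le\mathcal A:=\frac{V_0}\alpha+20\alpha T(1+\alpha n)\sigma^2 .$$

Next, we sum (6). We use (9), the bound $3Q\tau/n\le1/8$, and the fact that $e_0\le V_0/(2\tau^2)$ in the first epoch. This yields

$$\frac78\,\tau^2n\sum\bar e\le\frac32\tau V_0+(2\alpha\tau+5\alpha^2n)\mathcal A+5\alpha^2nT\sigma^2\le5\,\Gamma\mathcal A .$$

By Lemma 5, the sum in (8) is at most $2\mathcal A+16\tau^2n\sum\bar e\le100\,\Gamma\mathcal A$. This proves (8).

Now let $\sigma=0$, so that $\mathcal A$ does not depend on $T$. By (8), (5) and (9), the series $\sum_tH(x_t)$ and $\sum_t\|v_t\|^2$ are almost surely finite.

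Every minimiser $\bar x$ of $F$ minimises all the $f_i$. Thus (7) applies to $d_t=x_t-\bar x$ and shows that the positive parts of the $\delta_t$ are summable. Hence $\|x_t-\bar x\|$ converges for every minimiser $\bar x$. The sequence $(x_t)$ is therefore bounded. Its cluster points are minimisers, and so it converges to one of them. ∎

By convexity, (8) also bounds the expected error of the averaged iterate. For $\alpha nL\le1$ we have $\Gamma\le3$, and (8) has the form of the usual with-replacement guarantee.

**Remark 7.** With independent indices, (4) holds at all times, as there are no epoch boundaries. For $\sigma=0$ and $\alpha L\le1/2$, the proof of Lemma 3 then gives the familiar bound $\sum_{t\ge0}\mathbb E[F(x_t)-F_*]\le V_0/(2\alpha)$.

## 3 Above the threshold

We now turn the mechanism of Remark 2 into a convex problem. Subsection 3.1 gives the construction. Subsection 3.2 studies its main component, and Subsection 3.3 follows the method through the epochs.

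Two ingredients have precedents. Nearly orthogonal vectors indexed by data sets, and iterates that record the samples, appear in lower bounds by Feldman (2016), Amir et al. (2021), Koren et al. (2022) and Livni (2024). In the last three of these works, the record is read by a non-smooth loss. With smooth losses it first has to be amplified. That momentum can amplify perturbations exponentially on a smooth convex function was discovered by Attia and Koren (2021).

### 3.1 The construction

Let $\delta:=10^{-4}$, $\Lambda:=10^{15}$ and $\kappa:=1/10$. We assume that $\tau$ exceeds a sufficiently large absolute constant and that $\tau^{3/2}\le n\le\exp(\tau^{1/4})$. Until the proof of Theorem 13, we fix

$$\eta=\Lambda\tau^{-3/2},\qquad\alpha=\Lambda\tau^{-1/2},\qquad\omega:=\sqrt\eta,$$

$$N:=\lfloor1/\alpha\rfloor,\qquad q:=\lceil\delta n\rceil,\qquad m:=\lceil1000/\omega\rceil,\qquad\varepsilon:=n^{-7}.$$

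Let $J$ be an even integer in $[5\log n,5\log n+2]$, and put $\theta_j:=100^{j-J}/10$ and $T_j:=(j+1)m$. Since $\tau\omega\ge\sqrt\Lambda\log n$ and $\tau\le n^{2/3}$, we have

$$T_{J+1}\le\frac\tau{100},\qquad\delta n\ge4\tau,\qquad\beta^{\delta n}\le n^{-100},\qquad n^{-24}\le\theta_0\le n^{-23},\qquad\frac\Lambda n\le\eta\le\omega\le\alpha\le\frac1{10}. \tag{10}$$

We call the negative gradient of a summand of $f_{i_t}$ a *force*. By linearity of (1), a force $f$ applied in step $s$ contributes, at every time $t>s$,

$$\alpha(1-\beta^{t-s})f\ \text{ to }x_t,\qquad\eta\beta^{t-s-1}f\ \text{ to }v_t,\qquad\alpha f\ \text{ to }z_t. \tag{11}$$

All summands are smoothed hinges. For $b>0$ and a finite set $\mathcal L$ of affine functions with gradients of norm at most $2$, let

$$[\mathcal L]_b(x):=\min_{x'}\Big\{b\max\big(0,\max_{\ell\in\mathcal L}\ell(x')\big)+\tfrac12\|x-x'\|^2\Big\}.$$

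By Lemma 15, this function is convex and $1$-smooth. Its gradient is a non-negative combination of the $\nabla\ell$. We call the total weight of this combination the *load*; it is at most $b$. The hinge is *idle* if the load is $0$ and *saturated* if the load is $b$. It is idle if all $\ell(x)\le0$, and saturated if some $\ell(x)>4b$.

For the $q$-element sets $U\subset\{1,\dots,n\}$, we choose unit vectors $u_U\in\mathbb R^{d_0}$ with $|\langle u_U,u_{U'}\rangle|\le\delta$ for $U\ne U'$. Random sign vectors show that $d_0=O(n)$ is enough.

The problem consists of $K$ *stages*, one for each epoch. Stage $k$ has its own coordinates: a *store* $\rho\in\mathbb R$, a *counter* $c\in\mathbb R$, and $N$ *engines*

$$(p_e,r_e,y_e,\mu_e)\in\mathbb R\times\mathbb R\times\mathbb R^{d_0}\times\mathbb R^n\qquad(e=1,\dots,N).$$

We write $\bar y:=N^{-1/2}\sum_ey_e$. The store of the next stage is denoted by $\rho^+$; for $k=K$ this is one extra coordinate. The constants of stage $k$ are

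$$D:=2^k/40,\qquad\Delta:=\alpha D,\qquad Y:=\sqrt N\Delta,\qquad b:=n^{-4}D,\qquad\bar\mu:=\alpha\varepsilon^2b,$$

$$\bar c:=\tfrac12(c_{q-1}+c_q),\qquad\text{where }c_l:=\alpha b\sum_{j=1}^l(1-\beta^j).$$

For $0\le j\le J$ and each $U$, we define a *wall*

$$W_{j,U}(p,r,y,\mu):=\theta_j\big(p-\Delta(1-\beta^{T_j})\big)+r-(-1)^j\kappa\langle u_U,y\rangle+\mathbf 1_{\{j=0\}}\frac\kappa{\sqrt q}\sum_{i\in U}(\mu_i-\bar\mu).$$

Any two walls, equal or not, satisfy

$$0.99\le\langle\nabla W_{j,U},\nabla W_{j',U'}\rangle\le1.03. \tag{12}$$

The function $f_i$ is the sum, over all stages, of the following terms.

1. *Trigger*, only for $i\le N$: $\ [\rho-p_i]_D$.
2. *Start*: $\ [\rho-c-\varepsilon^2\sum_e\mu_{e,i}]_b$.
3. *Stop*: $\ [c-\bar c+\varepsilon\sum_e\mu_{e,i}]_{\varepsilon b}$.
4. *Walls*, one term for each engine $e$: $\ [\{W_{j,U}(p_e,r_e,y_e,\mu_e)\}_{j,U}]_{\omega D}$.
5. *Release*: $\ [\{\langle u_U,\bar y\rangle-10\delta Y-\rho^+\}_{U\ni i}]_{\delta Y}$.

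Terms of the same type depend on disjoint sets of coordinates. Hence $f_i$ is convex, non-negative and $5$-smooth. Every term is idle at the origin, so $f_i(0)=0$ and $\sigma=0$. The initial point $x_0$ has store $1$ in the first stage, and all its other coordinates are zero.

The terms play the following roles. Start and stop write a set $S$ of early samples into the $\mu_e$, at a tiny amplitude. A trigger sets $p_e$ in motion. Collisions with the walls then convert this motion into a displacement of $y_e$ along $u_S$. The release term notices the displacement only when the samples in $S$ return, and it then fills the next store.

We count time from the beginning of epoch $k$. Let $R(t)$ be the initial value of $\rho$ plus the contribution of the release term of stage $k-1$. This function is non-decreasing. The other forces on $\rho$ are non-positive, so $\rho\le R$.

**Definition 8.** Stage $k$ is *ready* if there is a time $0\le t_*\le\delta n/2$ such that its terms have been idle in all steps before $t_*$, including those of earlier epochs, and

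$$R(t)\ge n^{-2}D\quad(t\ge t_*),\qquad R(t)\ge20D\quad(t\ge\delta n).$$

We then set $S:=\{i_{t_*},\dots,i_{t_*+q-1}\}$. A step $t$ of epoch $k$ is *regular* if the terms of stage $k$ behave as follows:

- the release term is idle;
- the start term is saturated if $t\ge t_*$, and idle otherwise;
- the stop term is saturated if $t\ge t_*+q$, and idle otherwise.

The first stage is ready, with $t_*=0$ and $R=1=20D$.

In regular steps, the forces of start and stop on $\mu_e$ cancel from step $t_*+q\le2\delta n$ on. By (11), their joint contribution $\mu^{\rm rec}(t)$ to $\mu_e$ is supported on $S$ and has entries in $[0,\bar\mu]$. The same is true of their contribution to $z_t$. For $t\ge3\delta n$, the entries of $\mu^{\rm rec}(t)$ on $S$ are at least $(1-n^{-100})\bar\mu$.

### 3.2 A single engine

In this subsection, we fix an engine of a ready stage and drop the index $e$. All statements refer to times $t\le n$ such that the preceding steps of the epoch are regular. The first lemma holds regardless of when the trigger is drawn.

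**Lemma 9.** *Until the trigger of the engine is drawn, its wall term is idle and $p=0$, $y=0$. At all times, $\|y\|\le\Delta/5$, the velocity of $y$ has norm at most $\Delta/(5\tau)$, and $|\mu_i|\le D$.*

*Proof.* All walls are non-positive at $(0,0,0,\mu^{\rm rec})$, which proves the first claim.

Let $\mathcal W$ be the wall term. Write its gradient in step $s$ as $g_s=\sum_W\lambda_W\nabla W$, with load $\lambda(s)$, and set $\Phi_t:=\alpha\sum_{s<t}\lambda(s)$. The trigger acts at most once, with load at most $D$. By (11) and (12), every wall satisfies

$$W(z_s)\le0.1\Delta-0.99\,\Phi_s .$$

On the other hand, Lemma 15 gives $\sum_W\lambda_WW(x_s)\ge0$. By convexity,

$$\sum_W\lambda_WW(z_s)\ge\tau\beta\langle g_s,v_s\rangle\ge\tau\beta\big(\mathcal W(x_s)-\mathcal W(x_{s-1})\big).$$

The function $\mathcal W$ is non-negative and vanishes initially. We sum over $s<t$ and use $\alpha\lambda(s)\le\Delta$ to obtain

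$$0\le\sum_{s<t}\alpha\lambda(s)(0.1\Delta-0.99\Phi_s)\le0.1\Delta\Phi_t-0.495(\Phi_t^2-\Delta\Phi_t).$$

Thus $\Phi_t\le2\Delta$. The $y$- and $\mu$-components of each $\nabla W$ have norm at most $\kappa$, so the remaining claims follow from (11). ∎

If the trigger is drawn after the record is complete, we can follow the engine precisely.

**Lemma 10.** *Suppose that the trigger is drawn in a step $t_e\ge3\delta n$ and is saturated. Then $y$ is always a multiple of $u_S$, and $\langle u_S,y\rangle\ge\Delta/100$ from time $t_e+2\tau$ on.*

*Proof.* We shift time so that $t_e=0$. In the later steps, the only net force on the engine comes from the walls. Put $\nu_j:=\theta_j\eta D$ and $n_j:=\nabla W_{j,S}$.

As long as only the walls $W_{j,S}$ carry load, the state of the engine is

$$\big(\Delta(1-\beta^t),0,0,\mu^{\rm rec}(t)\big)-\sum_j\varphi_j(t)\,n_j. \tag{13}$$

Here $\varphi_j\ge0$ is the displacement caused by wall $j$, and $w_j(t):=\varphi_j(t)-\varphi_j(t-1)\ge0$. In particular,

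$$y=\kappa\sum_j(-1)^j\varphi_j\,u_S .$$

By (12) and (13), we have $W_{j,U}\le0$ for $t\le T_j$ and all $U$. Replacing $\mu^{\rm rec}$ by its limit $\bar\mu\mathbf 1_S$ changes a wall by at most $n^{-99}D$. This is less than $\nu_0/1000$, since $\nu_0\ge n^{-25}D$.

We prove the following claims by induction on $j$.

- (a) In the steps $T_j\le t<T_{j+1}$, only $W_{j,S}$ carries load, and it does so only before time $T_j+m/10$.
- (b) We have $w_j\le2.1\nu_j$ at all times, and $w_j\ge1.8\nu_j$ between $T_j+m/10$ and $T_{J+1}$.
- (c) After its last loaded step, all $W_{j,U}$ are non-positive. They remain so under any later loads on walls $W_{j',S}$.

Assume the claims for all smaller indices. Between $T_j$ and $T_{j+1}$, the walls with an index other than $j$ are then non-positive.

Let $\chi_t$ be the value of $W_{j,S}$ at time $t$. We first follow the motion in which this wall carries the load $\lambda=\max(\chi_t,0)/\|n_j\|^2$. Afterwards, we verify that $\lambda n_j$ is indeed the gradient of the wall term.

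*The collision.* Under this load,

$$\chi_{t+1}-\chi_t=\beta(\chi_t-\chi_{t-1})-\omega^2\max(\chi_t,0).$$

By (13), we can write $\chi_t-\chi_{t-1}=I_t-\|n_j\|^2w_j(t)$, where $I_t$ collects the free motion and the effect of the earlier walls. We have $\beta^t\ge0.99$ for $t\le T_{J+1}$, and $\sum_{j'<j}\nu_{j'}\le\nu_j/99$. Together with (b) and (12), this gives

$$0.96\nu_j\le I_t\le1.01\nu_j .$$

Moreover,

$$0\ge\chi_{T_j}\ge-1.03\cdot2.1\,\nu_jm\sum_{l\ge1}l\,100^{-l}-\frac{\nu_j}{1000}\ge-0.03\,\nu_jm .$$

Thus $\chi$ becomes positive before time $T_j+m/20$, with an increment between $0.96\nu_j$ and $1.01\nu_j$.

We apply Lemma 16. The contact ends after at most $4/\omega\le m/250$ steps. During the contact,

$$w_j\le2.1\nu_j,\qquad\lambda\le1.2\nu_j/\omega\le\omega D,\qquad\varphi_j+\lambda\le10\nu_j/\omega. \tag{14}$$

At its end, $w_j\ge(0.96+0.99\cdot0.96)\nu_j/1.03\ge1.85\nu_j$. From then on, $w_j$ is multiplied by $\beta$ in each step. This gives (b).

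*The other walls.* Consider a time between $T_j$ and the end of the contact, and the point $\hat x:=x-\lambda n_j$. This point is given by (13), with $\varphi_j$ replaced by $\hat\varphi:=\varphi_j+\lambda$. We claim that $W_{j,U}(\hat x)\le W_{j,S}(\hat x)$ for all $U\ne S$.

For $j=0$, the set $U$ misses an element of $S$. Since $\bar\mu/\sqrt q\ge n^{-20}D$ and $\hat\varphi\le\theta_0D\le n^{-23}D$, we find

$$W_{0,S}(\hat x)-W_{0,U}(\hat x)\ge\frac{\kappa\bar\mu}{2\sqrt q}-3\kappa^2\hat\varphi>0 .$$

For $j\ge1$, we have

$$W_{j,S}(\hat x)-W_{j,U}(\hat x)\ge\kappa^2\big(1-\langle u_S,u_U\rangle\big)\Big(\varphi_{j-1}-\hat\varphi-\sum_{j'\le j-2}\varphi_{j'}\Big).$$

The last bracket is positive, because (b) and (14) imply

$$\varphi_{j-1}\ge1.6\,\nu_{j-1}m,\qquad\hat\varphi\le\nu_{j-1}m,\qquad\sum_{j'\le j-2}\varphi_{j'}\le2.1\,\nu_{j-1}m\sum_{l\ge1}(l+2)100^{-l}\le0.1\,\nu_{j-1}m .$$

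This proves the claim. We also have $W_{j,S}(\hat x)=\min(\chi_t,0)$, and by (12) the walls with other indices are no larger at $\hat x$ than at $x$. Lemma 15 now shows that $\lambda n_j$ is the gradient.

At the end of the contact, all $W_{j,U}$ are therefore non-positive. Their increments at that time are at most $1.01\nu_j-0.99\cdot1.85\nu_j<0$. By (1) and (12), these increments stay negative under all later wall forces. This proves (a) and (c), and completes the induction.

No wall is loaded after $T_{J+1}$. For $t\ge2\tau$, claim (b) gives

$$\varphi_J\ge1.8(1-e^{-1})\nu_J\tau\ge1.1\,\nu_J\tau,\qquad\sum_{j<J}\varphi_j\le\frac{2.1\,\nu_J(m+\tau)}{99}\le0.1\,\nu_J\tau .$$

Since $J$ is even and $\nu_J\tau=\Delta/10$, we conclude that $\langle u_S,y\rangle\ge\Delta/100$. ∎

### 3.3 From one epoch to the next

We call engine $e$ *good* in epoch $k$ if sample $e$ is drawn in a step between $3\delta n$ and $(1-\delta)n$. The next result shows that the good engines build up a large displacement without activating the release term.

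**Proposition 11.** *Let stage $k$ be ready, and let all but at most $5\delta N$ engines be good. Then all steps of epoch $k$ are regular. At the end of the epoch, the later stages have not moved, and*

$$\langle u_S,\bar y\rangle\ge98\delta Y,\qquad\langle u_U,\bar y\rangle\le2\delta Y\quad(U\ne S),\qquad F\ge\delta^3\alpha D^2/4. \tag{15}$$

*Proof.* The steps before $t_*$ are regular by Definition 8. Let $t\ge t_*$ and suppose that all earlier steps are regular. Then $\rho^+$ and the later stages have not moved.

By Lemma 9, a trigger drawn in a step $s\le t$ finds $p_e=0$. Its load is therefore at most $R(s)/2\le R(t)/2$. Since $N\alpha\le1$, formula (11) gives

$$\rho(t)\ge R(t)/2-n\alpha b .$$

In particular, $\rho\ge9D$ from time $\delta n$ on, so the triggers of good engines are saturated. We now check the three conditions of regularity.

*Start.* We have $c\le n\alpha b$. By Lemma 9, the argument of the start term is at least

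$$\frac D{2n^2}-2n\alpha b-\varepsilon^2ND>4b .$$

Hence this term is saturated.

*Stop.* For $0\le l\le q$, the counter equals $c_l$ at time $t_*+l$. It keeps increasing afterwards, because the net force on it is $(1-\varepsilon)b$. As $c_q-c_{q-1}\ge\eta b$, we have $c-\bar c\le-\eta b/2$ before time $t_*+q$, and $c-\bar c\ge\eta b/2$ from then on. Since $\varepsilon ND+4\varepsilon b<\eta b/2$, the stop term behaves as required.

*Release.* By Lemma 9, the engines that are not good contribute a vector of norm at most $\delta Y$ to $\bar y$. By Lemmas 9 and 10, the good ones contribute a multiple of $u_S$ of norm at most $Y/5$. Thus $\langle u_U,\bar y\rangle\le2\delta Y$ for all $U\ne S$.

For $t<3\delta n$, the good engines contribute nothing, and the same bound holds for $U=S$. For $t\ge3\delta n$, we have $i_t\notin S$, since no sample is drawn twice in an epoch. So $S$ does not occur in the release term of $f_{i_t}$. In both cases this term is idle, and step $t$ is regular.

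At time $n$, Lemma 10 gives

$$\langle u_S,\bar y\rangle\ge(1-5\delta)Y/100-\delta Y\ge98\delta Y .$$

By Lemma 15, the release term of each $f_i$ with $i\in S$ is then at least $(\delta Y)^2$. Since $q\ge\delta n$ and $Y\ge\sqrt\alpha D/2$, the bound on $F$ follows. ∎

We now show that the returning samples prepare the next stage. Let $t_L:=\lfloor\delta/\omega\rfloor$.

**Proposition 12.** *In the situation of Proposition 11, let $k<K$. Suppose that at least $\delta t_L/2$ of the first $t_L$ samples of epoch $k+1$ belong to $S$. Then stage $k+1$ is ready.*

*Proof.* We consider the first $t_L$ steps of epoch $k+1$. By Lemma 9, the initial velocity of $\bar y$ is at most $Y/(5\tau)$. The total force on $\bar y$ is at most $\sqrt N\kappa\omega D+\delta Y\le Y$. Hence $\bar y$ moves by at most

$$\frac{t_LY}{5\tau}+\eta t_L^2Y\le\delta Y .$$

In the same way, $\rho^+\le\eta t_L^2\,\delta Y\le\delta Y$. By (15), the release term of stage $k$ is therefore saturated for every sample in $S$. As long as $\rho^+=0$, it is idle for the other samples, and all terms of stage $k+1$ are idle as well.

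Let $t_*\le t_L\le\delta n/2$ be the time just after the first sample from $S$. Write $R^+$ for the function $R$ of stage $k+1$, whose scale is $2D$. By (10),

$$R^+(t_*)=\eta\delta Y\ge n^{-2}\cdot2D .$$

For $t\ge\delta n\ge t_L+\tau$, each of the at least $\delta^2/(4\omega)$ saturated steps contributes at least $\alpha\delta Y/2$. Hence

$$R^+(t)\ge\frac{\delta^3\alpha^{3/2}}{16\,\omega}D=\frac{\delta^3\Lambda}{16}D\ge20\cdot2D .$$

Thus stage $k+1$ is ready. ∎

It remains to estimate the probability of the two hypotheses and to undo the normalisation. We use Hoeffding's (1963) inequality for sampling without replacement. It states that the mean of $l$ draws from a population of zeros and ones deviates from the population mean by more than $\epsilon$, in a given direction, with probability at most $e^{-2l\epsilon^2}$.

**Theorem 13.** *There are absolute constants $\tau_0,c_0,C_0>0$ with the following property. Let*

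$$\tau\ge\tau_0,\qquad\tau^{3/2}\le n\le\exp(\tau^{1/4}),\qquad\eta L\ge C_0\tau^{-3/2}.$$

*For every $K\in\mathbb N$, there are non-negative, convex and $L$-smooth functions $f_1,\dots,f_n$ with $f_i(0)=0$, in dimension $d=O(Kn\sqrt\tau)$, and an initial point with $\|x_0\|=1$, such that the reshuffled heavy ball method satisfies*

$$\mathbb P\Big(F(x_{kn})-F_*\ge\frac{4^k}{\eta\tau^2}\ \text{ for }k=1,\dots,K\Big)\ge\big(1-e^{-c_0\sqrt\tau}\big)^K .$$

*Proof.* We set $C_0:=5\Lambda$ and multiply the functions of Subsection 3.1 by $\Lambda\tau^{-3/2}/\eta\le L/5$. The resulting functions are $L$-smooth. With step-size $\eta$, they generate exactly the iterates studied above.

We condition on the epochs before epoch $k$. This determines the set $S$ of stage $k-1$, which has density at least $\delta$. Fewer than $4.5\,\delta n$ steps of an epoch lie outside $[3\delta n,(1-\delta)n]$.

By Hoeffding's inequality, more than $5\delta N$ engines fail to be good with probability at most $e^{-\delta^2N/2}$. For $k\ge2$, fewer than $\delta t_L/2$ of the first $t_L$ samples lie in $S$ with probability at most $e^{-\delta^2t_L/2}$. Both $N$ and $t_L$ are at least a constant multiple of $\sqrt\tau$. So the sum of the two probabilities is at most $e^{-c_0\sqrt\tau}$, once $\tau_0$ is large enough.

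If neither failure occurs in any epoch, then Propositions 11 and 12 apply inductively. After rescaling, (15) becomes

$$F(x_{kn})\ge\frac{\Lambda\tau^{-3/2}}\eta\cdot\frac{\delta^3\Lambda\tau^{-1/2}}4\cdot\frac{4^k}{1600}\ge\frac{4^k}{\eta\tau^2}.$$

Since $F_*=0$, this is the assertion. ∎

The growth thus persists with high probability for a number of epochs that is exponential in $\sqrt\tau$. If also $\eta L\le\tau^{-1}/2$, then Remark 7 shows that independent sampling converges on the very same problem.

To compare the two theorems, we call $\eta$ *admissible* if there is a constant $M=M(n,\beta,\eta,L)$ such that the left-hand side of (8) is at most $M(\|x_0-x_*\|^2+\sigma^2)$. This has to hold for all multiples $T$ of $n$, all dimensions, all initial points and all problems satisfying Assumption 1.

**Corollary 14.** *Let $\beta$ be sufficiently close to one, and let $64(1-\beta)^{-3/2}\le n\le\exp((1-\beta)^{-1/4})$. Then every $\eta\le(1-\beta)^{3/2}/(64L)$ is admissible, and no $\eta\ge C_0(1-\beta)^{3/2}/L$ is admissible.*

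*Proof.* The first claim follows from Theorem 6. For the second, we may assume that $e^{-c_0\sqrt\tau}\le1/2$. With $T=(K+1)n$, Theorem 13 shows that the left-hand side of (8) can be at least $2^K/(\eta\tau^2T)$. This is unbounded in $K$. ∎

## 4 Conclusions

We have determined the largest admissible step-size of the heavy ball method with random reshuffling on smooth convex finite sums, up to an absolute constant and for the range of $n$ in Corollary 14. It is of order $(1-\beta)^{3/2}/L$. Reshuffling therefore remains stable well inside the underdamped regime, but it does not inherit the step-size range of independent sampling.

The lower bound is a worst-case statement. Its constants are very large, and the dimension grows linearly with the number of epochs. We do not know whether it extends to $n>\exp((1-\beta)^{-1/4})$, where Theorem 6 continues to hold. We also make no claim that the noise term in (8) is optimal. Natural next questions concern mini-batches, Nesterov's variant and a single permutation that is reused in all epochs.

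## Appendix A. Auxiliary results

We first collect the properties of the smoothed hinges.

**Lemma 15.** *The function $[\mathcal L]_b$ is non-negative, convex and $1$-smooth. A vector $g$ is its gradient at $x$ if and only if $g=\sum_\ell\lambda_\ell\nabla\ell$, with weights $\lambda_\ell\ge0$ of sum at most $b$, such that the following hold at $\hat x:=x-g$:*

- *$\lambda_\ell>0$ only if $\ell(\hat x)=\max(0,\max_{\ell'}\ell'(\hat x))$;*
- *the sum of the weights equals $b$ if some $\ell(\hat x)>0$.*

*In particular, $\sum_\ell\lambda_\ell\,\ell(x)\ge0$. The hinge vanishes and is idle if all $\ell(x)\le0$. It is saturated if some $\ell(x)>4b$, and its value is at least $b^2$ if some $\ell(x)\ge5b$.*

*Proof.* The function is the Moreau envelope of $\psi:=b\max(0,\max_\ell\ell)$. It is therefore convex and $1$-smooth, and its gradient is characterised by $g\in\partial\psi(x-g)$. The two stated conditions describe this subdifferential. They imply

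$$\sum_\ell\lambda_\ell\,\ell(x)=\sum_\ell\lambda_\ell\,\ell(\hat x)+\|g\|^2\ge0 .$$

If all $\ell(x)\le0$, then $g=0$ satisfies the conditions. In general $\|g\|\le2b$, so that $\ell(\hat x)\ge\ell(x)-4b$. The value of the hinge is at least $\psi(\hat x)$, which gives the last two claims. ∎

The second result says that a collision with a wall is almost elastic. In Section 3, both $\omega$ and $(1-\beta)/\omega$ tend to zero as $\tau\to\infty$, so the lemma applies.

**Lemma 16.** *There is an absolute constant $\gamma>0$ with the following property. Let $0<\omega\le\gamma$ and $0\le1-\beta\le\gamma\omega$. Suppose that $\chi_0\le0<\chi_1$ and*

$$\chi_{t+1}-\chi_t=\beta(\chi_t-\chi_{t-1})-\omega^2\max(\chi_t,0)\qquad(t\ge1).$$

*Put $w:=\chi_1-\chi_0$, and let $t'$ be the first time $t>1$ with $\chi_t\le0$. Then $t'\le4/\omega$ and $\chi_{t'}-\chi_{t'-1}\le-0.99w$. Moreover, for $1\le t\le t'$,*

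$$\chi_t\le1.1\,w/\omega,\qquad|\chi_t-\chi_{t-1}|\le1.01\,w .$$

*Proof.* By scaling, we may take $w=1$, so that $\chi_0\in(-1,0]$. Up to time $t'$, the sequence coincides with the solution of the linear recursion, namely

$$\tilde\chi_t=\beta^{t/2}(\chi_0\cos t\vartheta+a\sin t\vartheta),$$

where

$$1-\cos\vartheta=\frac{\omega^2-(1-\sqrt\beta)^2}{2\sqrt\beta},\qquad a=\frac{\beta^{-1/2}\chi_1-\chi_0\cos\vartheta}{\sin\vartheta}.$$

As $\gamma\to0$, we have $\vartheta/\omega\to1$, $\omega a\to1$ and $\beta^{4/\omega}\to1$, uniformly in all parameters. Hence, uniformly for $1\le t\le4/\omega$,

$$\omega\tilde\chi_t-\sin\omega t\to0,\qquad\tilde\chi_t-\tilde\chi_{t-1}-\cos\omega t\to0 .$$

For small $\gamma$, the sequence thus increases while $\omega t\le1$. It then stays positive until $\omega t$ is close to $\pi$, where it changes sign. Therefore $\omega t'\to\pi$, and all claims follow. ∎
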